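\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{The Dubovitski\u{\i}--Sard theorem in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Sard's theorem is false for smooth mappings from an infinite dimensional space to $\R^m$. We prove that on a Banach space with a Gaussian measure it holds quasi-surely, with no Fredholm, compactness or nondegeneracy assumption: for almost every $y$, the set of critical points in $F^{-1}(y)$ is slim, that is, all its Gaussian capacities vanish. In finite dimensions slim sets are empty, and this is the classical theorem. The result covers Fr\'echet smooth mappings as well as smooth Wiener functionals. For mappings with $k$ Sobolev derivatives we prove the analogue of Dubovitski\u{\i}'s theorem: the $(r,q)$-capacity vanishes for almost every $y$ if $rq\le k+m-1$, and this range is optimal. We also obtain a quantitative Sard inequality whose constant does not depend on the dimension.
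\end{abstract}

\maketitle

\section{Introduction}

For a mapping $f$ with values in $\R^m$, let $C_f$ be the set of points at which the derivative of $f$ has rank less than $m$. The theorem of Sard \cite{Sard} can be read as a statement about fibers.

\begin{theorem}[Sard]
If $f\in C^\infty(\R^n,\R^m)$, then $C_f\cap f^{-1}(y)$ is empty for a.e.\ $y\in\R^m$.
\end{theorem}

Dubovitski\u{\i} \cite{Dub} found what remains true when $f$ has only $k$ derivatives; see also \cite{BHS}. De Pascale \cite{DeP} carried Sard's theorem over to Sobolev mappings, and Haj\l asz and Zimmerman \cite{HZ} did the same for Dubovitski\u{\i}'s theorem.

\begin{theorem}[Haj\l asz--Zimmerman]\label{T:HZ}
Let $f\in W^{k,p}_{\rm loc}(U,\R^m)$, where $U\subset\R^n$ is open, $k\ge2$ and $n<p<\infty$. Put $\ell=\max(n-m-k+1,0)$. Then the $C^1$ representative of $f$ satisfies $\HH^\ell(C_f\cap f^{-1}(y))=0$ for a.e.\ $y\in\R^m$.
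\end{theorem}

The integrability assumption was later weakened considerably \cite{BKK,HKK,FKR}, but in these results the required regularity still grows with $n$. The conclusion of Theorem~\ref{T:HZ}, on the other hand, says that the singular part of a typical fiber has \emph{codimension} at least $k+m-1$, and this number does not involve $n$. This suggests that there should be a theorem in infinite dimensions.

The literal statement of Sard's theorem fails there. Kupka \cite{Kupka} constructed a smooth cubic function on $\ell^2$ whose critical values fill an interval. Bates \cite{Bates} mapped infinite dimensional Banach spaces smoothly onto $\R^2$ with no regular points. The failure has recently been found for endpoint maps of sub-Riemannian geometry as well \cite{LRT2,WZ}. The positive results are of two kinds. The theorem of Smale \cite{Smale} and its version for Wiener maps by Getzler \cite{Getzler} concern Fredholm mappings, and a mapping from an infinite dimensional space to $\R^m$ is never Fredholm. The results of Yomdin \cite{YC} and of Lerario, Rizzi and Tiberio \cite{LRT} allow the target $\R^m$, but require exponentially fast approximation by polynomials in finitely many variables. The authors of \cite{LRT} note that a general theory for this target is lacking.

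Our aim is a theorem valid for \emph{all} smooth mappings into $\R^m$. Let $W$ be a separable Banach space, $\gamma$ a centered Gaussian measure on $W$ with full support, and $H$ its Cameron--Martin space. We write $\D^{k,p}$ for the Gaussian Sobolev spaces and $\D^\infty=\bigcap_{k,p}\D^{k,p}$. We call $F:W\to\R^m$ \emph{smooth} if it is of class $C^\infty$ in the sense of Fr\'echet, or if it belongs to $\D^\infty$. In the second case $F$ and $DF$ stand for quasi-continuous versions. The definitions are recalled in Section~\ref{S:notation}.

One might hope to restore Sard's theorem by discarding a $\gamma$-null set of critical points. A variant of Kupka's construction shows that this is impossible.

\begin{example}\label{Ex}
Let $\dim W=\infty$ and let $l_1,l_2,\ldots\in W^*$ be orthonormal in $H$. Take $g\in C^\infty(\R)$ with $g=0$ on $(-\infty,-1]$ and $g=1$ on $[1,\infty)$, and put
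$$
F(x)=\sum_{i=1}^\infty 2^{-i}g\bigl(i^2\,l_i(x)\bigr).
$$
Then $F\in\D^\infty$, and both $F$ and $DF$ are continuous. The set $Z=\{|l_i|\ge i^{-2}\text{ for all }i\}$ has positive measure, and $DF=0$ on $Z$. Conditionally on $Z$ the signs of the $l_i$ are independent and symmetric, so $F$ is uniformly distributed on $[0,1]$.
\end{example}

We use instead a much finer notion of smallness, due to Malliavin \cite{Mall}. A set is \emph{slim} if its Gaussian capacity $\Capa_{r,q}$ vanishes for all $r\ge1$ and $1<q<\infty$. The condition $\Capa_{r,q}=0$ plays the role of codimension at least $rq$. Thus no nonempty submanifold of finite codimension is slim, and if $\dim W<\infty$, the only slim set is the empty one. Here is our main result.

\begin{theorem}\label{T:main}
If $F:W\to\R^m$ is smooth, then
$$
C_F\cap F^{-1}(y)\quad\text{is slim for a.e.\ }y\in\R^m.
$$
More precisely, for every integer $0\le d<m$, the set of $y$ for which $\{\rank DF\le d\}\cap F^{-1}(y)$ is not slim has Hausdorff dimension at most $d$.
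\end{theorem}

For $W=\R^n$ this is Sard's theorem, together with the dimension bound of Federer \cite{Fed}. For a Fr\'echet smooth mapping it says that almost every fiber is a smooth submanifold of codimension $m$ outside a closed slim set. In Example~\ref{Ex} the critical set has positive measure and every $y\in[0,1]$ is a critical value. Nevertheless the critical set meets $F^{-1}(y)$ in a slim set for all $y$ outside a set of dimension zero.

With finitely many derivatives we obtain the counterpart of Theorem~\ref{T:HZ}. Put $q'=q/(q-1)$ and $q^*=\max(q,q')$.

\begin{theorem}\label{T:dub}
Let $k\ge2$, $m\ge1$, $r\ge1$ be integers and let $1<q<\infty$.
\begin{enumerate}
\item[(a)] Suppose that $rq\le k+m-1$. Let $F:W\to\R^m$ be of class $C^k$, or let $F\in\D^{k,p}$ with $p>\max(k+m,\lfloor rq^*\rfloor+1)$. Then
$$
\Capa_{r,q}\bigl(C_F\cap F^{-1}(y)\bigr)=0\quad\text{for a.e.\ }y\in\R^m.
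$$
\item[(b)] If $rq>k+m-1$, this conclusion fails for a $C^k$ mapping on $W=\R^{k+m}$ that belongs to $\D^{k,p}$ for every $p<\infty$.
\end{enumerate}
\end{theorem}

For $q\ge2$ the integrability condition in (a) is just $p>k+m$. It takes the place of the condition $p>n$ in Theorem~\ref{T:HZ}. For instance, if $F$ is real valued and belongs to $\D^{2,p}$ with $p>3$, then the singular part of almost every level set has zero $(1,2)$-capacity, so it is polar for the Ornstein--Uhlenbeck process.

There is also a quantitative version, in the spirit of Yomdin \cite{Yom}. Let
$$
s_F(x)=\min\{|\lambda\cdot DF(x)|_H:\lambda\in\R^m,\ |\lambda|=1\},
$$
so that $C_F=\{s_F=0\}$. We write $\int^*$ for the upper integral.

\begin{theorem}\label{T:quant}
Given $m,r,q$ and $0<\beta<1$, there are $k$, $p$ and $C$, depending only on these four numbers, such that for all $F\in\D^{k,p}(W,\R^m)$ and $\eps>0$,
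$$
\int_{\R^m}^*\Capa_{r,q}\bigl(\{s_F\le\eps\}\cap F^{-1}(y)\bigr)\,dy\le C\eps^\beta\|F\|_{k,p}^{m-\beta}.
$$
\end{theorem}

In particular, the estimate holds in $\R^N$ uniformly in $N$.

We record two consequences. Hirsch and Song \cite{HS} described the positivity of the density of a \emph{nondegenerate} functional in terms of the capacity of its fibers. For almost every value, the nondegeneracy assumption can be dropped.

\begin{corollary}\label{C:dens}
Let $F:W\to\R^m$ be smooth, and let $\varrho$ be the density of the measure $B\mapsto\gamma(F^{-1}(B)\setminus C_F)$. For a.e.\ $y$, the fiber $F^{-1}(y)$ is slim if and only if $\varrho(y)=0$.
\end{corollary}

A polynomial on $\R^n$ has finitely many critical values. In spite of Kupka's example, a form of this fact survives too.

\begin{corollary}\label{C:poly}
Let $F:W\to\R$ be a continuous polynomial of degree at most $a$, or an element of the sum of the Wiener chaoses of order at most $a$. Then
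$$
\sum_{y\in\R}\Capa_{r,q}\bigl(C_F\cap F^{-1}(y)\bigr)\le C(a,r,q).
$$
Hence $C_F\cap F^{-1}(y)$ is slim for all but countably many $y$.
\end{corollary}

These theorems say nothing about the critical points in a prescribed slim set, such as $H$ when $\dim W=\infty$. In particular they do not bear on the sub-Riemannian Sard conjecture. We also do not claim that the bound on $p$ in Theorem~\ref{T:dub} is optimal.

Let us describe the method. Restricting $F$ to finite dimensional affine slices gives information about the Gaussian Hausdorff measures of Feyel and de La Pradelle \cite{FdP}. However, their comparison theorem, that zero capacity implies zero Hausdorff measure, goes in the wrong direction for us; see also \cite[Section~6]{HK}. We slice by random spheres instead. Let $\omega_0,\dots,\omega_n$ be independent with law $\gamma$, and put
\begin{equation}\label{e:X}
X(\theta)=X_\omega(\theta)=\theta_0\omega_0+\dots+\theta_n\omega_n,\qquad\theta\in S^n.
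\end{equation}
Unlike a slice parallel to a subspace of $H$, this sphere moves in all coordinates at once, and its trace on a set controls the capacity.

\begin{theorem}\label{T:slice}
Let $n>rq^*$ be an integer. For every closed set $K\subset W$,
$$
\Capa_{r,q}(K)\le C(n,r,q)\ \E\,\HH^{n-rq}_\infty\bigl(X^{-1}(K)\bigr).
$$
\end{theorem}

Here $\HH_\infty^d$ is the Hausdorff content. We show that $F\circ X$ is as regular as $F$ and that critical points of $F$ give critical points of $F\circ X$. The finite dimensional theorems can then be applied on $S^n$, with $n$ independent of $W$.

For $n=1$ the map \eqref{e:X} is the rotation used by Maurey and Pisier \cite{Pisier}. The proof of Theorem~\ref{T:slice} is modeled on the energy method for Marstrand's theorems \cite{Mattila} and on the dyadic sums of Hedberg and Wolff \cite{HW}. The closest result we know is the description of $\Capa_{r,2}$ by multiparameter Ornstein--Uhlenbeck processes; see \cite{Song} and the discussion in \cite{HK}. Those processes have nondifferentiable paths, so Sard's theorem cannot be applied along them.

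\section{Notation and auxiliary results}\label{S:notation}

The standard facts quoted here can be found in \cite{Bog,Mall,Shig}; our capacities are normalized as in \cite{HK}. We identify $W^*$ with a dense subspace of $H$. A \emph{cylindrical polynomial} is a polynomial in finitely many elements of $W^*$, with coefficients in a Hilbert space. The space $\D^{k,p}$ is the completion of the cylindrical polynomials in the norm $\|F\|_{k,p}=\sum_{j\le k}\|D^jF\|_{L^p(\gamma)}$, where $D$ is the gradient along $H$ and tensors carry the Hilbert--Schmidt norm. For a Fr\'echet differentiable $F$, the gradient $DF(x)\in H^m$ represents the restriction of $F'(x)$ to $H$. It has the same rank as $F'(x)$, because $H$ is dense in $W$.

Let $P_t=e^{tL}$ be the Ornstein--Uhlenbeck semigroup. It is symmetric, preserves positivity, is a contraction on every $L^p(\gamma)$, and acts on the $\nu$th Wiener chaos as multiplication by $e^{-\nu t}$. Put
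$$
V_r=(I-L)^{-r/2}=\frac1{\Gamma(r/2)}\int_0^\infty t^{r/2-1}e^{-t}P_t\,dt.
$$
Meyer's inequalities state that $\|V_kg\|_{k,p}$ is comparable to $\|g\|_p$ for $1<p<\infty$. They hold for Hilbert space valued functions, with constants depending only on $k$ and $p$. For an integer $r\ge1$, an exponent $1<q<\infty$ and an open set $U$, let
$$
\Capa_{r,q}(U)=\inf\{\|g\|_q^q:\ V_rg\ge1\ \text{a.e.\ on }U\}.
$$
The capacity of any other set is the infimum of the capacities of its open supersets. This set function is countably subadditive, and $\Capa_{r,q}^{1/q}$ is nondecreasing in $q$.

A function is \emph{$(1,p)$-quasi-continuous} if its restrictions to the complements of open sets of arbitrarily small $\Capa_{1,p}$ are continuous. If $F\in\D^{k,p}$ with $k\ge2$, then $F$ and $DF$ have such versions, unique up to sets of zero $\Capa_{1,p}$. We always use these versions. For $F\in\D^\infty$ they can be chosen to work for all $p$ at once.

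From now on $n\ge2$. We put $\Omega=W^{n+1}$ and $\PP=\gamma^{\otimes(n+1)}$, and $\sigma$ is the normalized surface measure on $S^n$. Balls in $S^n$ are taken in the Euclidean distance. The law of the random map \eqref{e:X} is invariant under rotations of $S^n$. If $v_0,\dots,v_n$ is an orthonormal basis of $\R^{n+1}$, then $X(v_0),\dots,X(v_n)$ are independent with law $\gamma$. Constants denoted by $C$ may change from line to line and never depend on $W$ or $\gamma$.

For $d>0$ and $E\subset S^n$, the content $\HH^d_\infty(E)$ is the infimum of $\sum(\diam E_i)^d$ over all countable coverings of $E$. It vanishes exactly when $\HH^d(E)$ does. Open coverings give the same infimum, and so the compactness of $S^n$ yields the following.

\begin{lemma}\label{L:usc}
The content $\HH_\infty^d$ is continuous along decreasing sequences of compact sets. If $T$ is a metric space and $\mathcal K\subset T\times S^n$ is closed, with sections $\mathcal K_t$, then $t\mapsto\HH^d_\infty(\mathcal K_t)$ is upper semicontinuous and $\{t:\mathcal K_t\ne\emptyset\}$ is closed.
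\end{lemma}

Although $X$ moves in directions outside $H$, composition with $X$ loses no derivatives.

\begin{lemma}\label{L:sob}
If $F$ is a cylindrical polynomial with values in a Hilbert space and $2\le p<\infty$, then
$$
\E\|F\circ X\|^p_{W^{k,p}(S^n)}\le C(n,k,p)\|F\|^p_{k,p}.
$$
\end{lemma}

\begin{proof}
By rotation invariance it suffices to estimate in $L^p(\PP)$ the derivatives of order at most $k$ at the pole, in the coordinates $\theta=(\sqrt{1-|t|^2},t)$, $t\in\R^n$. Write $x=\omega_0$ and $\xi=(\omega_1,\dots,\omega_n)$. Let $I_j$ be the $j$-fold Wiener integral on $W^n$, whose Cameron--Martin space is $H\otimes\R^n$. Then
\begin{equation}\label{e:wick}
F\bigl(\sqrt{1-|t|^2}\,x+t\cdot\xi\bigr)=\sum_{j\ge0}\frac1{j!}\,I_j\Bigl(\bigl((1-|t|^2)^{-L/2}D^jF\bigr)(x)\otimes t^{\otimes j}\Bigr)(\xi).
\end{equation}
Indeed, for $F=\exp(l-|l|^2/2)$ with $l\in W^*$, both sides equal
$$
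\exp\Bigl(\sqrt{1-|t|^2}\,l(x)-\tfrac12(1-|t|^2)|l|^2\Bigr)\exp\Bigl(l(t\cdot\xi)-\tfrac12|t|^2|l|^2\Bigr),
$$
and differentiation with respect to $l$ at $0$ gives \eqref{e:wick} for polynomials.

Expand $(1-|t|^2)^{-L/2}$ by the binomial series. The coefficient of $|t|^{2b}$ is a polynomial of degree $b$ in $L$. Hence each derivative of \eqref{e:wick} of order at most $k$ at $t=0$ is a fixed linear combination of terms
$$
I_j\bigl((L^bD^jF)(x)\otimes e\bigr)(\xi),\qquad j+2b\le k,
$$
where $e$ is a basis tensor in $(\R^n)^{\otimes j}$. For fixed $x$, the $L^p$ norm in $\xi$ of such a term is at most $C|L^bD^jF(x)|$, by the equivalence of norms on a chaos of order $j$. Finally, $\|L^bD^jF\|_p\le C\|F\|_{k,p}$ by Meyer's inequalities.
\end{proof}

\begin{lemma}\label{L:hit}
If $p>n$ and $U\subset W$ is open, then
$$
\PP\bigl(X(S^n)\cap U\ne\emptyset\bigr)\le C(n,p)\Capa_{1,p}(U).
$$
\end{lemma}

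\begin{proof}
Let $u=V_1g\ge1$ a.e.\ on $U$. The map $(\omega,\theta)\mapsto X_\omega(\theta)$ sends $\PP\otimes\sigma$ to $\gamma$. By Lemma~\ref{L:sob} and approximation, $u\circ X_\omega$ agrees $\sigma$-a.e.\ with some $v_\omega\in W^{1,p}(S^n)\subset C(S^n)$ for a.e.\ $\omega$, and $\E\sup|v|^p\le C\|g\|_p^p$. Almost surely, $v_\omega\ge1$ a.e.\ on the open set $X_\omega^{-1}(U)$. If this set is nonempty, then $\sup v_\omega\ge1$, and Chebyshev's inequality completes the proof.
\end{proof}

Given $F$, we write
$$
f=F\circ X,\qquad h=(DF)\circ X.
$$
These are random mappings from $S^n$ to $\R^m$ and to $H^m$.

\begin{lemma}\label{L:version}
Let $F\in\D^{k,p}(W,\R^m)$, with $k\ge2$ and $p>n$.
\begin{enumerate}
\item[(i)] There are closed sets $K_1\subset K_2\subset\cdots$, on each of which $F$ and $DF$ are continuous, such that $\Capa_{1,p}(W\setminus K_i)\to0$. Almost surely, $X(S^n)\subset K_i$ for some $i$.
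\item[(ii)] Almost surely $f$ is of class $C^{k-1}$ and $h$ of class $C^{k-2}$, and
$$
\E\bigl(\|f\|^p_{W^{k,p}(S^n)}+\|h\|^p_{W^{k-1,p}(S^n)}\bigr)\le C\|F\|_{k,p}^p.
$$
\item[(iii)] Fix $\theta$ and an orthonormal basis $v_1,\dots,v_n$ of $\theta^\perp$. Conditionally on $h(\theta)$, the vectors $df(\theta)v_1,\dots,df(\theta)v_n\in\R^m$ are independent centered Gaussian vectors whose covariance is the Gram matrix of $h(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose cylindrical polynomials with $\|F_j-F\|_{k,p}\le4^{-j}$. The function
$$
u_j=|F_{j+1}-F_j|+|DF_{j+1}-DF_j|
$$
is continuous and $\|u_j\|_{1,p}\le C4^{-j}$. Therefore $\Capa_{1,p}(\{u_j>2^{-j}\})\le C2^{-jp}$. On the closed set $K_i=\bigcap_{j\ge i}\{u_j\le2^{-j}\}$ the sequences $F_j$ and $DF_j$ converge uniformly, and their limits are quasi-continuous versions of $F$ and $DF$. The versions that we were given agree with these limits outside a set of zero $\Capa_{1,p}$. Remove from the sets $K_i$ a decreasing sequence of open neighborhoods of that set, with capacities tending to zero. Now (i) follows from Lemma~\ref{L:hit}.

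By (i), almost surely $F_j\circ X\to f$ and $DF_j\circ X\to h$ uniformly. By Lemma~\ref{L:sob} these sequences converge almost surely, and in $L^p(\PP)$, in the norms of $W^{k,p}$ and $W^{k-1,p}$ respectively. The Sobolev embedding gives (ii), and it also shows that $F_j\circ X\to f$ in $C^1$.

For $F_j$ we have $d(F_j\circ X)(\theta)v_i=F_j'(X(\theta))X(v_i)$, and $X(\theta),X(v_1),\dots,X(v_n)$ are independent. This proves (iii) for $F_j$. In other words, the pair formed by the gradient and the differential has the law of $(\eta,G(\eta)^{1/2}Y)$, where $\eta=DF_j(X(\theta))$, $G$ is the Gram matrix, and $Y$ is an independent standard Gaussian $m\times n$ matrix. This description passes to the limit.
\end{proof}

For $F\in\D^{k,p}$ there is no pointwise chain rule for $F\circ X$. Part (iii) compares $df(\theta)$ with $h(\theta)$ for each fixed $\theta$, but critical points are exceptional, so we need a comparison valid for all $\theta$ simultaneously. Let $\nabla f$ be the tangential gradient, and for $0<\alpha\le1$ put $M_\alpha=\|\nabla f\|_{C^{0,\alpha}}+\|h\|_{C^{0,\alpha}}$.

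\begin{lemma}\label{L:ratio}
Let $F$ be as in Lemma~\ref{L:version} and let $\tau>0$. There is a random variable $\Lambda\ge1$, with $\E\Lambda^b\le C(n,m,\tau,b)$ for every $b<\infty$, such that almost surely
\begin{equation}\label{e:ratio}
|\lambda\cdot\nabla f(\theta)|\le C\Lambda\, i^\tau\bigl(|\lambda\cdot h(\theta)|+M_\alpha i^{-\alpha}\bigr)
\end{equation}
for all $\theta\in S^n$, all unit vectors $\lambda\in\R^m$, all $i\in\mathbb N$ and all $0<\alpha\le1$. Consequently, almost surely,
\begin{equation}\label{e:rank}
\rank df(\theta)\le\rank DF(X(\theta))\quad\text{for every }\theta\in S^n.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal N_i$ be a $1/i$-net in $S^n\times S^{m-1}$ with at most $Ci^{n+m}$ points. Put
$$
\Lambda=1+\sup_i\ i^{-\tau}\max_{(\theta,\lambda)\in\mathcal N_i}\frac{|\lambda\cdot\nabla f(\theta)|}{|\lambda\cdot h(\theta)|},
$$
with the convention $0/0=0$. By Lemma~\ref{L:version}(iii), each quotient is stochastically dominated by the length of a standard Gaussian vector in $\R^n$. Hence $\E\Lambda^b\le C\sum_i i^{n+m-\tau b}$, which is finite for large $b$. To get \eqref{e:ratio}, replace $(\theta,\lambda)$ by a nearest point of $\mathcal N_i$. This changes both $\lambda\cdot\nabla f(\theta)$ and $\lambda\cdot h(\theta)$ by at most $CM_\alpha i^{-\alpha}$.

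For $\alpha=1-n/p$, the quantity $M_\alpha$ is almost surely finite by Lemma~\ref{L:version}(ii) and Morrey's inequality. Take $\tau=\alpha/2$ and let $i\to\infty$ in \eqref{e:ratio}. We find that $\lambda\cdot h(\theta)=0$ implies $\lambda\cdot\nabla f(\theta)=0$, and \eqref{e:rank} follows.
\end{proof}

If $F$ is of class $C^k$ in the sense of Fr\'echet, these matters are simpler. Then $f\in C^k(S^n)$, part (i) of Lemma~\ref{L:version} holds with $K_i=W$, and part (iii) and \eqref{e:rank} follow from the chain rule.

Besides Theorem~\ref{T:HZ}, we need two finite dimensional results. We apply all three on $S^n$ by means of a finite atlas. The first follows from \cite[3.4.3]{Fed}.

\begin{lemma}[Federer]\label{L:fed}
If $g\in C^\infty(S^n,\R^m)$, then $\HH^s(g(\{\rank dg\le d\}))=0$ for every $s>d$.
\end{lemma}

The second is a special case of Yomdin's theorem on near-critical values \cite{Yom}, \cite[Theorem~9.2]{YC}. Here $s_g$ is the $m$th singular value of $dg$.

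\begin{lemma}[Yomdin]\label{L:yom}
Let $n\ge m$, $\kappa\ge2$, $\|g\|_{C^\kappa(S^n,\R^m)}\le1$ and $0<\delta,\eta\le1$. Then $g(\{s_g\le\eta\})$ can be covered by
$$
C(n,m,\kappa)\Bigl(\delta^{-(m-1)-\frac{n-m+1}{\kappa}}+\eta\,\delta^{-m-\frac{n-m}{\kappa}}\Bigr)
$$
balls of radius $\delta$.
\end{lemma}

Suppose that $\beta'=1-\frac{n-m}{\kappa-1}>0$. Choosing $\delta=\eta^{\kappa/(\kappa-1)}$, we obtain the following bound for the Lebesgue measure:
\begin{equation}\label{e:yom}
\bigl|g(\{s_g\le\eta\})\bigr|\le C\eta^{\beta'}.
\end{equation}
It holds trivially for $\eta>1$ as well.

\section{Proof of Theorem \ref{T:slice}}

Put $d=n-rq>0$ and $\rho_j=2^{-j}$ for $j\ge1$. For a ball $B\subset S^n$ and a function $\varphi$ on $W$, let
$$
A_B\varphi(\omega)=\frac1{\sigma(B)}\int_B\varphi(X_\omega(\theta))\,d\sigma(\theta).
$$
The operator $A_B:L^b(\gamma)\to L^b(\PP)$ is a contraction for all $1\le b\le\infty$. The law of $A_B\varphi$ depends only on the radius of $B$. We write $A_j$ for $A_B$ with some ball $B$ of radius $\rho_j$.

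\begin{claim}\label{Cl:1}
For every nonnegative $\varphi\in L^{q'}(\gamma)$,
$$
\sum_{j\ge1}\rho_j^{rq'}\|A_j\varphi\|_{q'}^{q'}\le C\|V_r\varphi\|_{q'}^{q'}.
$$
\end{claim}

\begin{proof}
\noindent{\bf Step 1.} We first show that $A_j$ damps chaoses of high order. Let $\varphi_\nu$ be the component of $\varphi\in L^2(\gamma)$ in the $\nu$th chaos. Mehler's formula gives
$$
\E\bigl[\varphi(X(\theta))\varphi(X(\theta'))\bigr]=\sum_{\nu\ge0}\langle\theta,\theta'\rangle^\nu\|\varphi_\nu\|_2^2.
$$
If $\theta$ and $\theta'$ lie in a ball of radius $\rho_j\le1/2$, then
$$
0<\langle\theta,\theta'\rangle=1-\tfrac12|\theta-\theta'|^2\le e^{-|\theta-\theta'|^2/2}.
$$
Averaging over $\theta$ and $\theta'$, we get
\begin{equation}\label{e:L2}
\|A_j\varphi\|_2^2\le\|\varphi_0\|_2^2+C\sum_{\nu\ge1}(\rho_j^2\nu)^{-n/2}\|\varphi_\nu\|_2^2.
\end{equation}

\noindent{\bf Step 2.} Next we decompose $\varphi$ into frequency bands, using operators that are bounded on $L^1$ and on $L^\infty$. Put
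$$
R_i=(I-\rho_i^2L)^{-1},\qquad G_i=R_i^n,\qquad Q_i=\bigl(\tfrac14I+\tfrac34R_i\bigr)^n.
$$
These commuting operators are averages of the $P_t$, so they are positive contractions on every $L^b(\gamma)$. Since $\rho_{i+1}^2=\rho_i^2/4$, we have $G_i=Q_iG_{i+1}$. Let $J_i=I-(I-G_i)^n$. Then $J_i\varphi\to\varphi$ in $L^{q'}$ and $\|J_i\varphi\|_{q'}\le C\|G_i\varphi\|_{q'}$. Moreover,
$$
J_{i+1}-J_i=T_iG_{i+1},\quad\text{where}\quad T_i=(I-Q_i)\sum_{c=0}^{n-1}(I-G_i)^c(I-G_{i+1})^{n-1-c}.
$$
The norm of $T_i$ on every $L^b(\gamma)$ is at most $n2^n$. On the $\nu$th chaos, $T_i$ acts as multiplication by a number of modulus at most
$$
C\min(1,\rho_i^2\nu)^n\le C(\rho_i^2\nu)^{n/4}.
$$
In particular $T_i$ annihilates constants. By \eqref{e:L2}, the norm of $A_jT_i$ on $L^2$ is at most $C(\rho_i/\rho_j)^{n/2}$. We interpolate this with the bound on $L^1$ if $q'\le2$, and with the bound on $L^\infty$ if $q'\ge2$. The Riesz--Thorin theorem gives
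$$
\|A_jT_i\|_{L^{q'}\to L^{q'}}\le C(\rho_i/\rho_j)^{s},\qquad s=\frac n{q^*}>r.
$$
From $\varphi=J_j\varphi+\sum_{i\ge j}T_iG_{i+1}\varphi$ we now obtain
$$
\rho_j^r\|A_j\varphi\|_{q'}\le C\sum_{i\ge j}2^{-(i-j)(s-r)}\rho_i^r\|G_i\varphi\|_{q'}.
$$
Young's inequality for sequences and the positivity of the functions $G_i\varphi$ yield
\begin{equation}\label{e:young}
\sum_j\rho_j^{rq'}\|A_j\varphi\|_{q'}^{q'}\le C\sum_i\|\rho_i^rG_i\varphi\|_{q'}^{q'}\le C\Bigl\|\sum_i\rho_i^rG_i\varphi\Bigr\|_{q'}^{q'}.
\end{equation}

\noindent{\bf Step 3.} It remains to sum the kernels. We have
$$
\rho_i^rG_i=\frac1{(n-1)!}\int_0^\infty t^{r/2-1}(4^it)^{n-r/2}e^{-4^it}P_t\,dt.
$$
For $i\ge1$ we have $e^{-4^it}\le e^{-t}e^{-4^it/2}$. Since $n>r/2$, the sum $\sum_i(4^it)^{n-r/2}e^{-4^it/2}$ is bounded uniformly in $t>0$. Thus $\sum_i\rho_i^rG_i\varphi\le CV_r\varphi$ almost everywhere, and the claim follows from \eqref{e:young}.
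\end{proof}

\begin{claim}\label{Cl:2}
Let $U\subset W$ be open, and let $\Theta$ be a bounded random variable such that $\HH^d_\infty(X^{-1}(U))\le\Theta$. Then $\Capa_{r,q}(U)\le C\,\E\Theta$.
\end{claim}

\begin{proof}
For each $j\ge1$, fix a family $\mathcal B_j$ of at most $C\rho_j^{-n}$ balls of radius $\rho_j$ whose centers form a $\rho_j/2$-net. Every set of diameter at most $\rho_j/2$ lies in one of these balls, and the whole sphere is covered by $\mathcal B_1$. Hence, whenever $\HH^d_\infty(E)<\eta$, the set $E$ can be covered by a family $\mathcal F\subset\bigcup_j\mathcal B_j$ whose radii $\rho_B$ satisfy $\sum_{B\in\mathcal F}\rho_B^d\le C\eta$.

Let $\varphi\in L^{q'}(\gamma)$ be a nonnegative Borel function vanishing outside $U$, and put
$$
S=\sum_{j\ge1}\sum_{B\in\mathcal B_j}\rho_j^{n+rq'}(A_B\varphi)^{q'}.
$$
By Claim~\ref{Cl:1}, $\E S\le C\|V_r\varphi\|_{q'}^{q'}$. Fix $\omega$ with $S(\omega)<\infty$, and cover $E=X_\omega^{-1}(U)$ as above. Since $(n-d/q)q'=n+rq'$, H\"older's inequality gives
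$$
\int_{S^n}\varphi\circ X_\omega\,d\sigma\le C\sum_{B\in\mathcal F}\rho_B^nA_B\varphi\le C\Bigl(\sum_{B\in\mathcal F}\rho_B^d\Bigr)^{1/q}S^{1/q'}\le C\eta^{1/q}S^{1/q'}.
$$
Let $\eta$ decrease to $\Theta(\omega)$, take expectations, and use H\"older's inequality again. We obtain
\begin{equation}\label{e:dual}
\int_W\varphi\,d\gamma\le a\|V_r\varphi\|_{q'},\qquad a=C(\E\Theta)^{1/q}.
\end{equation}

Now consider the set
$$
\mathcal C=\{v\in L^q(U,\gamma):\ v\le V_rg\text{ a.e.\ on }U\text{ for some }g\text{ with }\|g\|_q\le a\}.
$$
It is convex, and it is closed because balls in $L^q$ are weakly compact. If $1\notin\mathcal C$, the Hahn--Banach theorem provides $\varphi\in L^{q'}(U,\gamma)$ with $\int\varphi\,d\gamma>\sup_{v\in\mathcal C}\int\varphi v\,d\gamma$. The supremum can be finite only if $\varphi\ge0$, and then it equals $a\|V_r\varphi\|_{q'}$, by the symmetry of $V_r$. This contradicts \eqref{e:dual}. Therefore $1\in\mathcal C$, that is, $\Capa_{r,q}(U)\le a^q$.
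\end{proof}

Let $K$ be closed. Apply Claim~\ref{Cl:2} with
$$
U=\{\dist(\cdot,K)<1/i\},\qquad\Theta_i=\HH^d_\infty\bigl(X^{-1}(\{\dist(\cdot,K)\le1/i\})\bigr).
$$
By Lemma~\ref{L:usc}, the functions $\Theta_i$ are measurable and decrease to $\HH^d_\infty(X^{-1}(K))$. They are bounded by $2^d$, so Theorem~\ref{T:slice} follows by dominated convergence. \qed

\medskip

We can also apply Claim~\ref{Cl:2} with $\Theta$ equal to $2^d$ times the indicator of the event $X(S^n)\cap U\ne\emptyset$. Together with Lemma~\ref{L:hit}, this shows that
\begin{equation}\label{e:compare}
\Capa_{r,q}\le C\Capa_{1,p}\qquad\text{if }p>n>rq^*.
\end{equation}
In particular, the statements in the Introduction do not depend on the choice of the quasi-continuous versions.

\section{Proofs of Theorems \ref{T:main}, \ref{T:dub} and \ref{T:quant}}

We first apply Theorem~\ref{T:slice} to fibers.

\begin{lemma}\label{L:fiber}
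Let $n>rq^*$. Let $F:W\to\R^m$ be of class $C^1$, or let $F\in\D^{2,p}$ with $p>n$. Let $Z=\{x:DF(x)\in\mathcal D\}$, where $\mathcal D\subset H^m$ is closed. Then for every $y\in\R^m$,
\begin{align}
\Capa_{r,q}\bigl(Z\cap F^{-1}(y)\bigr)&\le C\,\E\,\HH^{n-rq}_\infty\bigl(X^{-1}(Z)\cap f^{-1}(y)\bigr)\label{e:fib1}\\
&\le C\,\PP\bigl(y\in f(X^{-1}(Z))\bigr).\label{e:fib2}
\end{align}
After a null set of $\omega$ is discarded, the content in \eqref{e:fib1} and the indicator of the event in \eqref{e:fib2} are Borel functions of $(\omega,y)$.
\end{lemma}

\begin{proof}
Take the sets $K_i$ from Lemma~\ref{L:version}(i), or $K_i=W$ if $F\in C^1$. The set
$$
\{(\omega,y,\theta):X_\omega(\theta)\in K_i\cap Z\cap F^{-1}(y)\}
$$
is closed, and almost surely $X_\omega(S^n)\subset K_i$ for large $i$. Thus the measurability follows from Lemma~\ref{L:usc}. Theorem~\ref{T:slice} applies to the closed set $K_i\cap Z\cap F^{-1}(y)$, while $\Capa_{r,q}(W\setminus K_i)\to0$ by \eqref{e:compare}. This proves \eqref{e:fib1}. The content is bounded and vanishes on the empty set, which gives \eqref{e:fib2}.
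\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $Z=\{\rank DF\le d\}$. Fix $r$, $q$ and an integer $n>rq^*$. By Lemma~\ref{L:version}(ii), or directly in the Fr\'echet case, $f$ is almost surely of class $C^\infty$. By \eqref{e:rank} and Lemma~\ref{L:fed}, for each $s>d$ we have
\begin{equation}\label{e:null}
\HH^s\bigl(f(X^{-1}(Z))\bigr)=0\quad\text{almost surely.}
\end{equation}
Consider the Borel set
$$
N=\bigl\{y\in\R^m:\ \PP\bigl(y\in f(X^{-1}(Z))\bigr)>0\bigr\}.
$$
Suppose that $\HH^s(N)>0$ for some $s>d$. By Frostman's lemma \cite[Theorem~8.8]{Mattila}, $N$ carries a nonzero finite measure $\mu$ with $\mu(B(y,\rho))\le\rho^s$ for all balls. Such a measure vanishes on $\HH^s$-null sets. Fubini's theorem and \eqref{e:null} then give
$$
0<\int\PP\bigl(y\in f(X^{-1}(Z))\bigr)\,d\mu(y)=\E\,\mu\bigl(f(X^{-1}(Z))\bigr)=0,
$$
a contradiction. Hence $\dim N\le d$. By \eqref{e:fib2}, $\Capa_{r,q}(Z\cap F^{-1}(y))=0$ for every $y\notin N$.

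A set is slim as soon as its capacities with integer $r\ge1$ and integer $q\ge2$ vanish. So the exceptional values lie in a countable union of sets of dimension at most $d$. The first assertion of the theorem is the case $d=m-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dub}{\rm(a)}]
Let $n=\max(k+m,\lfloor rq^*\rfloor+1)$ and $\ell=n-m-k+1$. Then
$$
n>rq^*\qquad\text{and}\qquad 1\le\ell\le n-rq.
$$
For a.e.\ $\omega$, the mapping $f$ belongs to $W^{k,p}(S^n,\R^m)$ with $p>n$, and $X^{-1}(C_F)\subset C_f$ by \eqref{e:rank}. For such $\omega$, Theorem~\ref{T:HZ} shows that for a.e.\ $y$ the set $X^{-1}(C_F)\cap f^{-1}(y)$ is $\HH^\ell$-null, and therefore $\HH^{n-rq}$-null. By Fubini's theorem, the expectation in \eqref{e:fib1} with $Z=C_F$ vanishes for a.e.\ $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dub}{\rm(b)}]
We use a construction of Whitney's type \cite{Whitney}. Let $b$ be a large multiple of $2^{k+1}$, and put
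$$
\rho=\frac1{2b},\qquad Q=2(2b)^k,\qquad b'=\frac{b}{2^{k+1}}.
$$
The set $\mathcal A=\{0,\dots,b-1\}^{k+1}$ has $Qb'$ elements. Choose a map $c:\mathcal A\to\{0,\dots,Q-1\}$ that takes each value exactly $b'$ times.

For $a_1,\dots,a_j\in\mathcal A$, the cubes $\sum_{i\le j}2a_i\rho^i+[0,\rho^j]^{k+1}$ form the $j$th generation of a Cantor set $E\subset\R^{k+1}$. They are at distance at least $\rho^j$ from each other. Hence there is $\psi_j\in C_c^\infty(\R^{k+1})$ that equals $c(a_j)$ in a neighborhood of each such cube and satisfies $\|\psi_j\|_{C^k}\le CQ\rho^{-jk}$. Since $Q^{-j}\rho^{-jk}=2^{-j}$, the series $g=\sum_jQ^{-j}\psi_j$ converges in the $C^k$ norm. On $E$ we have
$$
Dg=0\qquad\text{and}\qquad g\Bigl(\sum_j2a_j\rho^j\Bigr)=\sum_jc(a_j)Q^{-j}.
$$
Expand $t\in[0,1]$ in base $Q$. We see that $E\cap g^{-1}(t)$ contains a Cantor set obtained by keeping $b'$ separated cubes of relative size $\rho$ in each cube of the previous generation. Its Hausdorff dimension is $\log b'/\log(2b)$, which tends to $1$ as $b\to\infty$. Since $k+m-rq<1$, we can fix $b$ so that this dimension is positive and exceeds $k+m-rq$.

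Define $F(x,z)=(g(x),z)$ on $\R^{k+1}\times\R^{m-1}$. Its derivatives of orders $1,\dots,k$ are bounded. For every $y\in[0,1]\times\R^{m-1}$, the set $C_F\cap F^{-1}(y)$ contains a copy of such a Cantor set. On bounded sets the Gaussian Sobolev norms are comparable to the Euclidean ones. So a compact subset of $\R^{k+m}$ of zero $\Capa_{r,q}$ has dimension at most $k+m-rq$, and it is empty if this number is negative \cite[Section~5.1]{AH}. Thus $\Capa_{r,q}(C_F\cap F^{-1}(y))>0$ for all these $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:quant}]
Fix an integer $n>\max(m,rq^*)$ and $p>\max(n,2m)$. Choose $k\ge3$ so large that
$$
\beta'=1-\frac{n-m}{k-2}>\beta,
$$
and define $\tau>0$ by $(1-\tau)\beta'=\beta$. By homogeneity we may assume that $\|F\|_{k,p}=1$. The random variable $M=1+\|f\|_{C^{k-1}}+\|h\|_{C^1}$ satisfies $\E M^p\le C$, by Lemma~\ref{L:version}(ii). Let $Z=\{s_F\le\eps\}$. By \eqref{e:fib2} and Fubini's theorem, the integral to be estimated is at most $C\,\E|f(X^{-1}(Z))|$.

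If $\eps\ge1$, this is at most $C\,\E M^m\le C\eps^\beta$. If $\eps<1$, use \eqref{e:ratio} with $\alpha=1$ and $i=\lceil1/\eps\rceil$. It gives
$$
s_f\le C\Lambda M\eps^{1-\tau}\quad\text{on }X^{-1}(Z).
$$
Now \eqref{e:yom}, applied to $g=f/M$ with $\kappa=k-1$, yields
$$
\E\bigl|f(X^{-1}(Z))\bigr|\le C\eps^{(1-\tau)\beta'}\,\E\bigl(M^m\Lambda^{\beta'}\bigr)\le C\eps^\beta,
$$
where the last step is the Cauchy--Schwarz inequality.
\end{proof}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{C:dens}]
Let $n\ge\max(m,2)$. By Lemma~\ref{L:version}(iii), for each fixed $\theta$ the events $\theta\in C_f$ and $X(\theta)\in C_F$ coincide almost surely. Let $Jf$ be the $m$-dimensional Jacobian of $f$. For a Borel set $B\subset\R^m$, the coarea formula on $S^n$ gives
$$
\gamma\bigl(F^{-1}(B)\setminus C_F\bigr)=\E\,\sigma\bigl(f^{-1}(B)\setminus C_f\bigr)=c_n\int_B\E\int_{f^{-1}(y)\setminus C_f}\frac{d\HH^{n-m}}{Jf}\,dy.
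$$
The innermost integral is a lower semicontinuous function of $(f,y)\in C^1(S^n,\R^m)\times\R^m$, so it is measurable. It is positive exactly when $f^{-1}(y)$ contains a regular point. In particular, the density $\varrho$ exists.

By the theorems of Sard and Fubini, for a.e.\ $y$ the set $f^{-1}(y)$ almost surely contains no critical point. Therefore, for a.e.\ $y$ and all $n\ge\max(m,2)$,
$$
\varrho(y)>0\quad\Longleftrightarrow\quad\PP\bigl(X(S^n)\cap F^{-1}(y)\ne\emptyset\bigr)>0.
$$
If $\varrho(y)=0$, then \eqref{e:fib2} with $Z=W$ shows that $F^{-1}(y)$ is slim. If $\varrho(y)>0$, then Lemma~\ref{L:hit} shows that $\Capa_{1,p}(F^{-1}(y))>0$ for $p>n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:poly}]
Fix $n>rq^*$. Almost surely, $f$ is the restriction to $S^n$ of a polynomial of degree at most $a$. This is clear if $F$ is a continuous polynomial. In the other case, the polynomials $F_j$ in the proof of Lemma~\ref{L:version} can be chosen of degree at most $a$, and $f$ is the uniform limit of $F_j\circ X$.

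By Sard's theorem, $f$ is constant on each connected component of the algebraic set $C_f$. The number of these components is at most $C(n,a)$ by \cite{Milnor}. Hence \eqref{e:rank} and \eqref{e:fib2} give, for every finite set $Y\subset\R$,
$$
\sum_{y\in Y}\Capa_{r,q}\bigl(C_F\cap F^{-1}(y)\bigr)\le C\,\E\,\#\bigl(Y\cap f(C_f)\bigr)\le C(a,r,q).
$$
The last assertion follows by letting $r$ and $q$ run through the integers.
\end{proof}

\end{document}
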